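# Ground-state energies of the open and closed $p+ip$-pairing models to all orders in the inverse system size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a complete $1/L$ expansion for the ground-state energy of the $p+ip$-pairing Hamiltonian with $L$ levels. It applies to the closed model in each of its three phases, to the open model, and to Richardson's $s$-wave model. The hypothesis is that the mean-field solution is superconducting and has a quasiparticle gap. We first derive an explicit recursion for the coefficients from the quadratic equations for the conserved operator eigenvalues. We then use the Lee–Yang property of the ground state to show that these eigenvalues are interpolated, up to a very small error, by an analytic function. The remainder estimates are uniform in the positions of the levels, and a suitable truncation gives the energy up to $O(\exp(-cL^{1/6}))$. The first two finite-size corrections are given in closed form.

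## 1 Introduction

The $p+ip$-pairing Hamiltonian is an integrable model of Bardeen-Cooper-Schrieffer (BCS) type. Its *closed* form conserves particle number [1–3], while its *open* form exchanges pairs with an environment [4, 5]. In both cases the eigenvalues of the conserved operators satisfy quadratic equations of a kind introduced in [6].

Shen, Isaac and Links [7] approximated these equations by an integral equation, and found a solution whose energy is the mean-field energy. They later treated a larger family of models in the same way [8]. The solution was identified with the ground state by comparing energies, without an error estimate. The leading finite-size correction, for both the open and the closed model, was left as an open problem in [7].

For $s$-wave pairing, Richardson [9] obtained a $1/L$ expansion from a Riccati equation. It was evaluated further by Yuzbashyan, Baytin and Altshuler [10]; see also [11]. That expansion is formal, since its leading term is postulated and its remainder is not controlled. The best rigorous results we know of are those of Hainzl and Panza [12] for the reduced BCS model and of Reuvers [13] for general pair Hamiltonians. They determine the ground-state energy up to $O(1)$, which is the size of the first correction. Expansions to all orders have been proved for mean-field bosons [14], but they use a permutation symmetry that is absent when each spin has its own level.

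Our first objective is to calculate every finite-size correction for the open and closed $p+ip$ models. This is done by adapting Richardson's Riccati equation to the conserved operator eigenvalues. Our second and principal objective is to prove that the resulting series describes the true ground state, with a bound on every remainder. The same proof establishes the expansion for the $s$-wave model. No assumption is made about the Bethe roots.

Two known tools enter the proof. One is the Lee–Yang property of ferromagnetic quantum spin systems, due to Asano and to Suzuki and Fisher [15], whose consequences for ground states are studied in [16]. The other is the product state of maximal overlap, used as in [13], where a key bound is credited to Parekh. The new step combines them to construct an analytic function that interpolates the ground-state eigenvalues.

The Hamiltonian and the hypothesis are given in Sect. 2. The recursion is derived in Sect. 3, and the interpolating function is constructed in Sect. 4. The main result, Proposition 7, is proved in Sect. 5. Sect. 6 discusses its limitations, and Appendix A contains the mean-field estimates.

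## 2 The Hamiltonian

Consider $L$ spin-$1/2$ pair operators, with $n_j=S_j^z+\frac12$, and positive levels $\epsilon_j$ which need not be distinct. Set $h=1/L$ and $G=gh$ with $g>0$, and let

$$H=\sum_j\epsilon_jn_j-G\sum_{j\ne k}z_jz_kS_j^+S_k^--\Gamma\sum_jz_j(S_j^++S_j^-),\qquad z_j=\sqrt{w(\epsilon_j)}.\tag{1}$$

We treat three models together:

- the open $p+ip$ model, with $w(\epsilon)=\epsilon$ and $\Gamma>0$;
- the closed $p+ip$ model, with $w(\epsilon)=\epsilon$ and $\Gamma=0$;
- the $s$-wave model, with $w(\epsilon)=1$ and $\Gamma=0$.

The last two are called *closed*. For these we restrict to $M=xL$ pairs, with $0<M<L$. The sign of $\Gamma$ differs from that in [7] by conjugation with $\prod_j2S_j^z$.

By the Perron–Frobenius theorem the ground state $\Psi$ is unique. Its amplitudes $\psi(J)$ are positive for all admissible sets $J$ of occupied levels. Its energy is denoted by $E$.

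For distinct levels the operators

$$T_j=2n_j-1-\frac{2\Gamma}{z_j}(S_j^++S_j^-)+G\sum_{k\ne j}\frac{z_k^2(4S_j^zS_k^z-1)+2z_jz_k(S_j^+S_k^-+S_j^-S_k^+)}{\epsilon_k-\epsilon_j}\tag{2}$$

commute with $H$ and with each other. They are $G$ times the operators of [7]. Their eigenvalues $t_j$ on $\Psi$ satisfy [5, 7]

$$t_j^2=V(\epsilon_j)+2G\sum_{k\ne j}z_k^2\,\frac{t_j-t_k}{\epsilon_j-\epsilon_k},\qquad V(\epsilon)=1+\frac{4\Gamma^2}{\epsilon}.\tag{3}$$

The $s$-wave case follows from the $p+ip$ case by replacing $(\epsilon_j,G)$ with $(\epsilon_j+\Lambda,G/\Lambda)$ and letting $\Lambda\to\infty$.

Write $\langle\phi\rangle=h\sum_j\phi(\epsilon_j)$, and similarly for other quantities indexed by $j$. Summing (2) gives

$$\frac EL=\tfrac12\langle\epsilon(1+t)\rangle-g\,w(0)\,x(1-x),\qquad \langle t\rangle=2x-1-2gw'x(1-x).\tag{4}$$

Here $w'\in\{0,1\}$ is the derivative of $w$. The second identity is for the closed models only, and the term containing $w(0)$ is absent in the open model.

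The mean-field quasiparticle energy and occupation are

$$R(\epsilon)=\sqrt{(\epsilon-\mu)^2+\chi^2w(\epsilon)},\qquad m^0(\epsilon)=\frac12\Big(1-\frac{\epsilon-\mu}{R(\epsilon)}\Big).$$

With $\eta=2\Gamma/\chi$, the parameters $\mu$ and $\chi$ are determined by

$$g\langle w/R\rangle=1-\eta,\qquad \langle m^0\rangle=x\ \ \text{(closed)},\qquad\mu=0\ \ \text{(open)}.\tag{5}$$

**Hypothesis.** For a constant $K$, the levels lie in an interval $I=[\omega_0,\omega]\subset[0,K]$, and (5) has a solution with

$$K^{-1}\le g,\chi\le K,\qquad|\mu|\le K,\qquad R\ge K^{-1}\ \text{on }I.\tag{6}$$

In the open model we also require $\Gamma\ge K^{-1}$.

If $\omega_0>0$, the condition on $R$ follows from the others after increasing $K$. The hypothesis then covers the open model for all $g,\Gamma>0$. It also covers the weak coupling, weak pairing and strong pairing phases of the closed $p+ip$ model, together with the Moore–Read and Read–Green lines. In the closed model $\omega_0=0$ is allowed as well, except at the Read–Green line $\mu=0$.

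Throughout, $C$, $c$ and the constants implied by $O(\cdot)$ are positive and depend only on $K$.

## 3 Conserved operator eigenvalue method at finite size

We use the functions

$$a=\frac{R-\epsilon+\mu}{\chi},\qquad b=\frac{R+\epsilon-\mu}{\chi},$$

which are nonnegative on $I$ and satisfy $ab=w$, $a+b=2R/\chi$ and $m^0=\chi a/(2R)$. Define also

$$D(\epsilon)=\frac\eta\epsilon+G\sum_k\frac{z_k^2}{R(\epsilon_k)(\epsilon-\epsilon_k)},\qquad W[\phi](\epsilon)=G\sum_k\frac{z_k^2\phi(\epsilon_k)}{\epsilon-\epsilon_k}.$$

By (5), $D$ is the Cauchy transform of a probability measure. It therefore has one simple zero $\xi_i$ between each pair of consecutive poles, and

$$\frac1{D(\epsilon)}=\epsilon-\nu-\sum_i\frac{\lambda_i}{\epsilon-\xi_i},\qquad\lambda_i=-\frac1{D'(\xi_i)}>0.\tag{7}$$

Here $\nu\le K$ is the mean of the measure and $\sum_i\lambda_i\le K^2$ is its variance. For $w=\epsilon$ we have $1/D(0)\le0$, so that $\sum_i\lambda_i/\xi_i\le\nu$.

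In the open model (6) forces $\omega_0\ge c$. There is one zero below all the levels, and the equation $D=0$ shows that it is at least $\eta\omega_0/2$. After enlarging $I$ and $K$ we may assume that every $\xi_i$ lies in $I$.

Let $U_r$ be the complex $r$-neighbourhood of $I$, with supremum norm $\|\cdot\|_r$. Fix $r_0>0$, depending only on $K$, so small that on $U_{2r_0}$ the function $R$ is holomorphic and

$$\operatorname{Re}R\ge c,\qquad\tfrac\chi2(|a|+|b|)\le\tfrac32\operatorname{Re}R.\tag{8}$$

In the open model we also require $|\epsilon|\ge c$ there.

Write $f[\epsilon,\delta]=(f(\epsilon)-f(\delta))/(\epsilon-\delta)$, and for holomorphic $f$ and $y\in\mathbb C$ put

$$\mathcal N_y[f]=f^2+2gy\,wf'-V-2G\sum_kz_k^2f[\epsilon,\epsilon_k].\tag{9}$$

For $y=h$ and $\epsilon=\epsilon_j$, the derivative term cancels the term $k=j$. So $\mathcal N_h[f](\epsilon_j)=0$ is exactly (3) with $t_k=f(\epsilon_k)$. The integral equation of [7] corresponds to $y=0$, and its solution is

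$$\tau_0=W[1]-RD=-\frac{\eta R}{\epsilon}-G\sum_k\frac{z_k^2}{R(\epsilon_k)}R[\epsilon,\epsilon_k].\tag{10}$$

To linearise about $\tau_0$, define

$$\mathcal L\phi=RD\phi-W[\phi]=G\sum_kz_k^2\phi[\epsilon,\epsilon_k]-\tau_0\phi,$$

$$\begin{aligned}\mathcal Iq&=\frac1R\Big(\frac qD+w\sum_i\frac{\lambda_iq(\xi_i)}{w(\xi_i)(\epsilon-\xi_i)}\Big)\\&=\frac1R\Big((\epsilon-\nu)q+\sum_i\lambda_i\Big(\frac{w'q(\xi_i)}{w(\xi_i)}-q[\epsilon,\xi_i]\Big)\Big).\end{aligned}\tag{11}$$

**Lemma 1.** *The following hold for functions holomorphic on $U_r$, where $r_0/8\le r\le r_0$.*

1. *$\mathcal N_0[\tau_0]=0$. In the closed models, $\langle\tau_0\rangle=2x-1-2gw'x(1-x)$.*
2. *$\phi=\mathcal I\mathcal L\phi+k/R$, where $k=0$ in the open model and $k=\langle\phi\rangle/\langle1/R\rangle$ in the closed models.*
3. *$\mathcal L\mathcal Iq=q$ and $g\langle\epsilon\,\mathcal Iq\rangle=\sum_i\lambda_iq(\xi_i)/w(\xi_i)$.*
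4. *$\|\mathcal Iq\|_r\le C\|q\|_r$.*

*Proof:* We have

$$\mathcal N_0[\tau_0]=R^2D^2-W[1]^2-V+2W[\tau_0].$$

The right side is rational and vanishes at infinity. It has no poles at the levels, because the left side has none. In the open model its poles at $0$ cancel, since $\eta^2\chi^2=4\Gamma^2$. Hence it is zero.

For the closed $p+ip$ model, evaluating this identity at $0$ gives $(g\mu\langle1/R\rangle)^2=1+g^2+2g\langle\tau_0\rangle$, while (5) gives $g\mu\langle1/R\rangle=1-g(1-2x)$. For $w=1$, the coefficient of $1/\epsilon$ gives $-g\langle\tau_0\rangle=\nu-\mu=g(1-2x)$. This proves part 1.

Next let $q=\mathcal L\phi$. The rational function $W[\phi]/D$ is bounded at infinity. Its only poles are the $\xi_i$, with residues $\lambda_iq(\xi_i)$. So for some constant $k$,

$$\frac{W[\phi]}D=k+w\sum_i\frac{\lambda_iq(\xi_i)}{w(\xi_i)(\epsilon-\xi_i)}.\tag{12}$$

Adding $q/D$ gives $R\phi=R\,\mathcal Iq+k$. The value of $k$ follows by setting $\epsilon=0$ if $w=\epsilon$, and $\epsilon=\infty$ if $w=1$.

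Conversely, let $\phi=\mathcal Iq$. By (11), $RD\phi-q$ is rational, vanishes at infinity, and has the same poles and residues as $W[\phi]$. Thus $\mathcal L\phi=q$, and (12) holds with $k=0$. Expanding (12) at infinity completes part 3.

Part 4 follows from the second line of (11), the bounds stated after (7), and the estimate $|q[\epsilon,\xi_i]|\le2\|q\|_r/r$. ∎

By part 1,

$$\mathcal N_y[\tau_0+\phi]=-2\mathcal L\phi+\phi^2+2gy\,w(\tau_0+\phi)'.\tag{13}$$

This leads us to define, for $n\ge1$,

$$\tau_n=\mathcal Iq_n,\qquad q_n=gw\tau_{n-1}'+\frac12\sum_{i=1}^{n-1}\tau_i\tau_{n-i}.\tag{14}$$

The corresponding energy coefficients are

$$e_0=\tfrac12\langle\epsilon(1+\tau_0)\rangle-gw(0)x(1-x),\qquad e_n=\tfrac12\langle\epsilon\tau_n\rangle=\frac1{2g}\sum_i\frac{\lambda_iq_n(\xi_i)}{w(\xi_i)}.\tag{15}$$

They depend on the levels only through their empirical distribution. The coefficient $e_0$ is the mean-field energy per level [7, 9].

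## 4 Analytic interpolation of the ground-state eigenvalues

Equations (3) do not distinguish the ground state, and they give no reason for $t_j$ to depend smoothly on $\epsilon_j$. We now obtain this information from $\Psi$. Set

$$\ell=L^{1/6},\qquad d=e^{-\ell},\qquad\kappa=(\ell/L)^{1/2}=L^{-5/12}.$$

In this section $L$ is large, and we assume that

$$\epsilon_j\ge d,\qquad|\epsilon_j-\epsilon_k|\ge d\quad(j\ne k).\tag{16}$$

This assumption is removed in Sect. 5.

### 4.1 Zeros of the ground-state polynomial

Let $P(u)=\sum_J\psi(J)\prod_{j\in J}u_j$. Put $u_j=e^{s_j}$, $\partial_j=\partial/\partial s_j$ and $m_j=\partial_j\log P$. On such polynomials, $n_j$, $S_j^+$ and $S_j^-$ act as $\partial_j$, $e^{s_j}(1-\partial_j)$ and $e^{-s_j}\partial_j$.

Call a polynomial *stable* if it has no zero with all variables in the open right half-plane. We use the following theorem of Borcea and Brändén [17]. Let $\Theta$ be a linear map on polynomials of degree at most one in each $u_j$. If the symbol $\Theta[\prod_j(1+u_jv_j)]$ is stable in $(u,v)$, then $\Theta$ sends stable polynomials to stable polynomials or to zero.

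The next lemma is essentially known [15, 16, 18].

**Lemma 2.** *$P$ is stable. If all $\operatorname{Re}u_k>0$, then*

$$\operatorname{Re}\frac{m_j}{u_j}\ge0,\qquad\operatorname{Re}\big(u_j(1-m_j)\big)\ge0,\qquad|m_j|\le\frac{|u_j|}{\operatorname{Re}u_j}.\tag{17}$$

*In the closed models, $\partial_km_j\le0$ for real $s$ and $j\ne k$.*

*Proof:* Let $t\ge0$. The operators $e^{-tn_j}$ and $e^{t(S_j^++S_j^-)}$ act through Möbius maps of the right half-plane into itself, so they preserve stability.

For $e^{t(S_1^+S_2^-+S_1^-S_2^+)}$, replace $v_i$ by $1/v_i$ in the two-site symbol and multiply by $v_1v_2$. This gives the quadratic form

$$u_1u_2+v_1v_2+(u_1v_2+u_2v_1)\cosh t+(u_1v_1+u_2v_2)\sinh t.$$

Its eigenvalues are proportional to $1+e^t$, $1-e^t$, $e^{-t}-1$ and $-1-e^{-t}$, so only one is positive. Suppose that it had a zero whose real part has positive entries. The real and imaginary parts of that zero would span a plane on which the form is positive definite, which is impossible. So this operator also preserves stability.

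By the Trotter formula and Hurwitz's theorem, $e^{-tH}$ preserves stability. Apply $e^{-t(H-E)}$ to $\prod_j(1+u_j)$ in the open model. In the closed models apply it to the $M$-th elementary symmetric polynomial, which is stable by the Gauss–Lucas theorem. Letting $t\to\infty$ shows that $P$ is stable.

Write $P=P_0+u_jP_1$. If $P_1=0$ then (17) is trivial. Otherwise stability implies that $p=P_0/P_1$ has $\operatorname{Re}p\ge0$, and (17) follows from $m_j=u_j/(u_j+p)$.

In the closed models $P$ is homogeneous, so it is nonzero whenever all $\arg u_k\in[0,\pi)$. Hence $\operatorname{Im}p\ge0$ when $\operatorname{Im}u_k>0$ and the remaining variables are positive. It follows that $p$ is nondecreasing in $u_k$ on the positive axis. ∎

Define the mean-field point $s^0$ by $e^{s_j^0}=a(\epsilon_j)/z_j$. The following estimate is proved in Appendix A.

**Lemma 3.** $h\sum_j\big(m_j(s^0)-m^0(\epsilon_j)\big)^2\le C\kappa^2.$

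### 4.2 An auxiliary level

Write $s=s^0+\sigma$, and put

$$a_k=z_ke^{s_k}=a(\epsilon_k)e^{\sigma_k},\qquad b_k=z_ke^{-s_k}=b(\epsilon_k)e^{-\sigma_k}.$$

The equation $HP=EP$ reads

$$E=\sum_j\epsilon_jm_j-\Gamma\sum_j\big(a_j(1-m_j)+b_jm_j\big)-G\sum_{j,k}a_jb_k\big((1-m_j)m_k-\partial_jm_k\big).\tag{18}$$

The terms $j=k$ vanish, because $\partial_jm_j=m_j(1-m_j)$. Define

$$A=\Gamma+G\sum_{k=1}^Lb_km_k,\qquad B=\Gamma+G\sum_{k=1}^La_k(1-m_k),\qquad X_k=\mu-\epsilon_k+b_kB-a_kA.$$

Differentiating (18) with respect to $s_l$, and using $\partial_lm_k=\partial_km_l$, gives

$$\mathcal D_lm_l=a_lA,$$

$$\mathcal D_l=a_lA+b_lB-\sum_kX_k\partial_k+G\Big(\sum_k(a_lb_k-b_la_k)\partial_k+\sum_{j,k}a_jb_k\partial_j\partial_k\Big).\tag{19}$$

We were free to insert $\mu$ in $X_k$, since $\sum_k\partial_km_l=0$ in the closed models and $\mu=0$ in the open model.

We regard (19) as a linear equation for $m_l$ with given coefficients $A$ and $B$. To continue it in the level $\epsilon_l$, add a coordinate $\sigma_0$ with a complex level $\epsilon_0=\epsilon\in U_{r_0}$. Define $a_0$, $b_0$ and $X_0$ by the formulas above, leaving $A$ and $B$ unchanged. Let $\mathcal D$ be the operator in (19) with $l=0$ and with sums running from $0$ to $L$.

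For a function $Y(\epsilon,\sigma_0,\sigma)$ put $Y|_l=Y(\epsilon_l,\sigma_l,\sigma)$. The chain rule gives

$$(\mathcal DY)|_l=\mathcal D_l(Y|_l).$$

Let $\alpha=A/A(0)$ and $\beta=B/B(0)$, where $0$ means $\sigma=0$. Form $\widetilde{\mathcal D}$ from $\mathcal D$ by dropping the bracket multiplied by $G$ and replacing $A,B$ with $\chi\alpha/2,\chi\beta/2$. Thus $\widetilde{\mathcal D}=\gamma-\sum_k\widetilde X_k\partial_k$, where

$$\gamma=\tfrac\chi2(a_0\alpha+b_0\beta),\qquad\widetilde X_k=\tfrac\chi2\big(b(\epsilon_k)(\beta e^{-\sigma_k}-1)-a(\epsilon_k)(\alpha e^{\sigma_k}-1)\big).$$

The field $\widetilde X$ vanishes at the origin. We work on the domains

$$\Omega_r=\{|\sigma_0|<4r,\ \ |\tanh(\sigma_k/2)|<r,\ \ |\operatorname{Im}\sigma_k|<\pi/2\ \ (1\le k\le L)\}.$$

**Lemma 4.** *There is $r_*>0$, depending only on $K$, such that the following holds for $r\le r_*$. For every bounded holomorphic $Y$ on $U_{r_0}\times\Omega_r$, the equation $\widetilde{\mathcal D}Z=Y$ has a unique bounded holomorphic solution $Z=\mathcal GY$, and $\sup|\mathcal GY|\le C\sup|Y|$. The same holds for the restricted operators, and $\mathcal G$ commutes with $|_l$.*

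*Proof:* We first show that the flow of $\widetilde X$ preserves $\Omega_r$. The set $\Delta_r=\{v:|v-1|\le r|v+1|\}$ is a disc, invariant under $v\mapsto1/v$. By (17), $\alpha$ and $\beta$ have nonnegative real part when all $|\operatorname{Im}\sigma_k|<\pi/2$. The Schwarz lemma in the variables $\tanh(\sigma_k/2)$ therefore gives $\alpha,\beta\in\Delta_r$ on $\overline{\Omega}_r$.

For $k\ge1$, the variable $v_k=e^{\sigma_k}\in\Delta_r$ evolves by

$$\dot v_k=\tfrac\chi2b(\epsilon_k)(\beta-v_k)-\tfrac\chi2a(\epsilon_k)v_k^2(\alpha-1/v_k).$$

The first term moves $v_k$ towards $\beta$, and the second moves $1/v_k$ towards $\alpha$. Neither points out of $\Delta_r$ at its boundary.

For $k=0$ we have

$$\widetilde X_0=-R(\epsilon)\sigma_0+\tfrac\chi2\big(b(\epsilon)(\beta-1)-a(\epsilon)(\alpha-1)\big)+O(r^2),$$

and $|\alpha-1|,|\beta-1|\le2r/(1-r)$. On $|\sigma_0|=4r$, (8) gives

$$\operatorname{Re}(\bar\sigma_0\widetilde X_0)\le4r\big(-r+O(r^2)\big)\operatorname{Re}R<0$$

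for small $r$. By Nagumo's invariance criterion every $\overline{\Omega}_r$ with $r\le r_*$ is forward invariant, and hence so is $\Omega_r$.

Also $\gamma=R(\epsilon)+O(r)$, so $\operatorname{Re}\gamma\ge c$. If $\varphi_t$ denotes the flow, integration along it shows that the unique bounded solution is

$$\mathcal GY=\int_0^\infty\exp\Big(-\int_0^t\gamma\circ\varphi_{t'}\,dt'\Big)\,Y\circ\varphi_t\,dt.\tag{20}$$

For $\epsilon=\epsilon_l$ the flow preserves the set $\sigma_0=\sigma_l$. This gives the last assertion. ∎

**Lemma 5.** *There is a holomorphic function $F$ on $U_{r_0}\times\Omega_{r_*/2}$ such that*

$$|F|\le C,\qquad\big|m_l-F|_l\big|\le Ce^{-c/\kappa}\quad(1\le l\le L),\qquad F(\epsilon,0,0)=m^0(\epsilon)+O(\kappa).$$

*Proof:* By (5), $\Gamma+g\langle bm^0\rangle=\Gamma+g\langle a(1-m^0)\rangle=\chi/2$. Lemma 3 therefore shows that $A(0)$ and $B(0)$ equal $\chi/2+O(\kappa)$.

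Put $\mathcal P=\widetilde{\mathcal D}-\mathcal D$. This operator consists of a multiplier of size $O(\kappa)$, a derivative along a vector with entries $O(\kappa)$, and $G$ times a second derivative along two vectors with bounded entries.

Each point of $\Omega_{r-\delta}$ is the centre of a polydisc of radius $\delta$ contained in $\Omega_r$. Cauchy's estimate along complex lines, whose constants do not depend on $L$, gives

$$\sup_{\Omega_{r-\delta}}|\mathcal G\mathcal PY|\le C\Big(\frac\kappa\delta+\frac h{\delta^2}\Big)\sup_{\Omega_r}|Y|.\tag{21}$$

Since $h\le\kappa^2$, the prefactor is at most $1/2$ when $\delta$ is a sufficiently large constant multiple of $\kappa$. With this $\delta$, take $p=\lfloor r_*/(2\delta)\rfloor\ge c/\kappa$ and set

$$F=\sum_{n=0}^{p-1}(\mathcal G\mathcal P)^n\mathcal G(a_0A).$$

By (21), $F$ is bounded on $U_{r_0}\times\Omega_{r_*/2}$.

By (17), $|m_l|\le2$ on $\Omega_{r_*}$. Denoting restricted operators by a subscript $l$, equation (19) and Lemma 4 give $m_l=\mathcal G_l(a_lA)+\mathcal G_l\mathcal P_lm_l$. Hence

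$$m_l-F|_l=(\mathcal G_l\mathcal P_l)^pm_l=O(2^{-p}).$$

Finally, $F=\mathcal G(a_0A)+\mathcal G\mathcal PF+O(2^{-p})$. At the origin $\mathcal G$ is division by $R(\epsilon)$, and $\mathcal PF=O(\kappa)$ there. So $F(\epsilon,0,0)=\chi a/(2R)+O(\kappa)$. ∎

### 4.3 The interpolating function

**Proposition 6.** *Under (6) and (16) there is a holomorphic function $f$ on $U_{r_0}$ with*

$$|f(\epsilon_j)-t_j|\le Ce^{-c/\kappa},\qquad\|f-\tau_0\|_{r_0}\le C\kappa,\qquad\|\mathcal N_h[f]\|_{r_0/4}\le Ce^{-c\ell}.$$

*Proof:* We evaluate $T_jP=t_jP$ at $s^0$. Using $z_k^2=a(\epsilon_k)b(\epsilon_k)$ and

$$4S_j^zS_k^z-1=-2n_j(1-n_k)-2(1-n_j)n_k,$$

the denominators in (2) combine into divided differences:

$$\begin{aligned}t_j={}&2m_j-1-\frac{2\Gamma}{\epsilon_j}\big(a(\epsilon_j)(1-m_j)+b(\epsilon_j)m_j\big)+2G\sum_kQ(\epsilon_j,\epsilon_k)\,\partial_km_j\\&-2G\sum_k\Big(a[\epsilon_j,\epsilon_k]\,b(\epsilon_k)(1-m_j)m_k+b[\epsilon_j,\epsilon_k]\,a(\epsilon_k)m_j(1-m_k)\Big).\end{aligned}\tag{22}$$

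Here $Q(\epsilon,\delta)=a[\epsilon,\delta]b(\delta)+b[\epsilon,\delta]a(\delta)$. The terms $k=j$ of the two sums cancel.

Define $f(\epsilon)$ by the right side of (22) with the following replacements: $\epsilon_j$ becomes $\epsilon$, $m_j$ becomes $F(\epsilon,0,0)$, and the first sum becomes $\sum_{k=0}^LQ(\epsilon,\epsilon_k)\,\partial_kF(\epsilon,0,0)$. The numbers $m_k$ are kept. The first estimate now follows from Lemma 5 and Cauchy's estimate.

The term of $f$ containing $Q$ is $O(h)$. In the other terms, Lemma 5 allows us to replace $F$ and $m_k$ by their mean-field values, with error $O(\kappa)$. We have

$$bm^0=a(1-m^0)=\frac{\chi w}{2R},\qquad a[\epsilon,\delta]b(\epsilon)+b[\epsilon,\delta]a(\epsilon)=\frac2{\chi^2}\big(R(\epsilon)R[\epsilon,\delta]-\epsilon+\mu\big).$$

Together with (5), these give

$$f=-\eta\,\frac{\epsilon-\mu+\chi^2}{R}-G\sum_k\frac{z_k^2}{R(\epsilon_k)}R[\epsilon,\epsilon_k]+O(\kappa).$$

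Either $\eta=0$, or $\mu=0$ and $R^2=\epsilon(\epsilon+\chi^2)$. In both cases this is $\tau_0+O(\kappa)$.

It remains to bound $\mathcal N_h[f]$. This function is $O(1)$ on $U_{r_0/2}$. By (3), (16) and the first estimate, it is $O(e^{-c/\kappa}/d)$ at every level. Let $\Pi$ be its Lagrange interpolation polynomial at any $n=\lfloor\ell\rfloor$ of the levels. Then

$$\|\Pi\|_{r_0/2}\le n(C/d)^ne^{-c/\kappa}\le\exp\big(CL^{1/3}-cL^{5/12}\big).$$

The function $\mathcal N_h[f]-\Pi$ is $O(1)$ on $U_{r_0/2}$ and has $n$ zeros in $I$. Map $U_{r_0/2}$ conformally onto the unit disc and divide by the $n$ corresponding Blaschke factors. The set $U_{r_0/4}$ has bounded hyperbolic diameter, so each factor has modulus at most $e^{-c}$ on it. The maximum principle gives $\|\mathcal N_h[f]-\Pi\|_{r_0/4}\le Ce^{-cn}$. ∎

## 5 The ground-state energy

### 5.1 Expansion to all orders

**Proposition 7.** *Consider any of the three models under the hypothesis of Sect. 2, with arbitrary positions and multiplicities of the levels. The coefficients (15) satisfy $|e_n|\le(Cn)^n$ for $n\ge1$. For every $N\ge0$ and $L\ge C(N+1)$,*

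$$\left|\frac EL-\sum_{n=0}^N\frac{e_n}{L^n}\right|\le\left(\frac{C(N+1)}L\right)^{N+1}+Ce^{-cL^{1/6}}.\tag{23}$$

*If (16) holds, then $|t_j-\sum_{n=0}^N\tau_n(\epsilon_j)L^{-n}|$ obeys the same bound for every $j$.*

*Proof:* If (16) fails, order the levels and replace $\epsilon_j$ by $\epsilon_j+jd$. The new levels satisfy (16), and $H$ changes in norm by $O(L\sqrt{Ld})$. By Appendix A, $\mu$ and $\chi$ change by $O(Ld)$, so the hypothesis persists with a larger $K$. We take $r_0$ small enough for both systems.

Let $f$ be the function of Proposition 6 for the separated levels. Since $f$ is bounded and holomorphic, returning to the original levels changes $\tau_0$, $\mathcal N_h[f]$, $\langle f\rangle$ and $\langle\epsilon f\rangle$ by $O(Ld)$.

From now on all quantities refer to the original levels. Put $\phi=f-\tau_0$ and $\zeta=e^{-c\ell}$, with $c$ small. By (4) and part 1 of Lemma 1,

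$$\frac EL=e_0+\tfrac12\langle\epsilon\phi\rangle+O(\zeta),$$

and $\langle\phi\rangle=O(\zeta)$ in the closed models. Equation (13) and parts 2 and 4 of Lemma 1 then give, on $U_{r_0/4}$,

$$\phi=\mathcal T_h\phi+O(\zeta),\qquad\mathcal T_y\phi:=\mathcal I\big(\tfrac12\phi^2+gy\,w(\tau_0+\phi)'\big).\tag{24}$$

We know that $\phi=O(\kappa)$ and $f'=O(1)$ there. So (24) improves the first bound to $\phi=O(h)$.

Let $\|\cdot\|_{(k)}$ be the norm on $U_r$ with $r=\frac{r_0}4\big(1-\frac k{2N+2}\big)$, for $0\le k\le N+1$. Passing from $k$ to $k+1$, differentiation costs a factor $C(N+1)$. Define $\phi_0=0$ and $\phi_{k+1}=\mathcal T_y\phi_k$. Then

$$\|\phi_{k+1}\|_{(k+1)}\le C_1\big(|y|+\|\phi_k\|_{(k)}^2+(N+1)|y|\,\|\phi_k\|_{(k)}\big).$$

By induction, $\|\phi_k\|_{(k)}\le2C_1|y|$ whenever $|y|\le y_N:=c/(N+1)$.

Each $\phi_k$ is a polynomial in $y$, and by (14) its coefficient of $y^n$ is $\tau_n$ for $1\le n\le k$. Cauchy's estimate in $y$ gives $\|\tau_{N+1}\|_{r_0/8}\le(C(N+1))^{N+1}$, which proves the bound on the $e_n$. For $y=h\le y_N/2$ it also gives

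$$\Big\|\phi_{N+1}-\sum_{n=1}^Nh^n\tau_n\Big\|_{r_0/8}\le C(h/y_N)^{N+1}.$$

Finally, subtracting the iteration with $y=h$ from (24) yields

$$\|\phi-\phi_{k+1}\|_{(k+1)}\le C(N+1)h\,\|\phi-\phi_k\|_{(k)}+C\zeta.$$

For $L$ as in the statement, $C(N+1)h\le1/2$. Hence

$$\|\phi-\phi_{N+1}\|_{r_0/8}\le(C(N+1)h)^{N+1}+C\zeta.$$

These estimates prove (23). The statement about $t_j$ follows from them and Proposition 6. ∎

Taking $N=\lfloor L^{1/6}\rfloor$ determines $E$ up to $O(e^{-cL^{1/6}})$.

### 5.2 The first two corrections

Let $p$ run over the distinct poles of $D$. These are the distinct levels, together with $p=0$ in the open model, where $R(0)=0$.

**Corollary 8.** *We have $E=Le_0+e_1+e_2/L+O(L^{-2})$, where*

$$e_1=\frac12\Big(g\langle w\rangle+\sum_iR(\xi_i)-\sum_pR(p)\Big)=\frac g2\langle w\rangle+\frac1{4\pi\mathrm i}\oint R\,\frac{D'}D\,d\epsilon,\tag{25}$$

$$e_2=\sum_i\lambda_i\Big(\frac{\tau_1'(\xi_i)}2+\frac{\tau_1(\xi_i)^2}{4g\,w(\xi_i)}\Big),\qquad\tau_1=\frac{gw}R\Big(\sum_pR[\epsilon,p]-\sum_iR[\epsilon,\xi_i]-R'\Big).\tag{26}$$

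*The contour encircles $I$ once inside $U_{r_0}$.*

*Proof:* We have $q_1=gw\tau_0'$ and

$$\frac{\tau_0'}D=\frac{W[1]'}D-R'-R\,\frac{D'}D.$$

The rational function $W[1]'/D$ has all its poles in $I$ and behaves as $-g\langle w\rangle/\epsilon$ at infinity. By (15), $e_1=-\frac1{4\pi\mathrm i}\oint\tau_0'D^{-1}d\epsilon$, which gives (25).

By (11), $R\tau_1/(gw)$ is $\tau_0'/D$ with its principal parts in $I$ removed. This operation annihilates $W[1]'/D$. The formula for $\tau_1$ then follows from

$$\frac{D'}D=\sum_i\frac1{\epsilon-\xi_i}-\sum_p\frac1{\epsilon-p}.$$

The formula for $e_2$ is (15) with $n=2$. ∎

Formula (25) has the familiar form of a random phase approximation, with mode frequencies $R(\xi_i)$. For $w=1$ it agrees with Eq. (3.1) of [10], once the diagonal term $-GM$ included there is added. On the Moore–Read line $x=1-1/g$ we have $R=\epsilon+\mu$ and $\tau_0=-1$. Every $e_n$ then vanishes, in agreement with the exact value $E=0$ [1].

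The continuum limit considered in [7] now follows. Fix $g$, $\Gamma$ and $x$, and let $\epsilon_j=\varepsilon((j-\frac12)/L)$ for a function $\varepsilon\in C^2[0,1]$. Suppose that the hypothesis holds with $\langle\phi\rangle$ replaced by $\int_0^1\phi(\varepsilon(t))\,dt$. The midpoint rule changes averages of holomorphic functions by $O(L^{-2})$. By Appendix A it changes $\mu$ and $\chi$, and hence $e_0$ and the contour integral (25), by the same order. Therefore

$$E=Le_0^\infty+e_1^\infty+O(1/L),$$

where $e_0^\infty$ and $e_1^\infty$ are given by (15) and (25) with sums over levels replaced by integrals. The error constant here also depends on $\varepsilon$. This is the leading correction asked for in [7], for both the open and the closed model.

## 6 Conclusion

The solution of the integral equation found in [7] is the first term of a complete asymptotic expansion for the ground state. The later terms follow from the recursion (14), and their remainders are bounded uniformly in the levels. The proof does not use the Bethe roots, so their changes of topology between phases play no part in it.

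Some questions remain. The hypothesis excludes the gapless cases in which the levels accumulate at zero and $\mu=0$, namely the open model and the Read–Green line with $\omega_0=0$. It also excludes the normal state $\chi=0$. The exponent $1/6$ comes from the method, and we do not claim that it is optimal. We have not decided whether the series converges or is Borel summable.

## Appendix A. Mean-field analysis

**Stability of the solution of (5).** In the closed models, the Jacobian of $\big(\langle(\epsilon-\mu)/R\rangle,\langle w/R\rangle\big)$ with respect to $(\mu,\chi^2)$ is

$$\tfrac12\chi^2\langle w/R^3\rangle\langle w^2/R^3\rangle+\tfrac12\langle w(\epsilon-\mu)/R^3\rangle^2.$$

This is at least $c$, because $\langle w/R\rangle=1/g$. In the open model, the derivative of $g\langle w/R\rangle+2\Gamma/\chi$ with respect to $\chi$ is at most $-2\Gamma/\chi^2$. Second derivatives are bounded in both cases. By the implicit function theorem, a small change of the averages moves the solution by a proportional amount.

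The rest of this appendix proves Lemma 3.

**Coercivity.** For $\theta_j\in[0,\pi/2]$ let $\Phi(\theta)=\bigotimes_j(\cos\theta_j|0\rangle+\sin\theta_j|1\rangle)$. Its energy is $L\mathcal E(\theta)+O(1)$, where

$$\mathcal E(\theta)=\langle\epsilon\sin^2\theta\rangle-\tfrac g4\langle z\sin2\theta\rangle^2-\Gamma\langle z\sin2\theta\rangle.$$

Define $\theta^0$ by $\sin^2\theta_j^0=m^0(\epsilon_j)$. In the closed models assume that $\langle\sin^2\theta\rangle=x$. Using (5), $\cos2\theta^0=(\epsilon-\mu)/R$ and $\sin2\theta^0=\chi z/R$, we obtain

$$\mathcal E(\theta)-\mathcal E(\theta^0)=\langle R\sin^2(\theta-\theta^0)\rangle-g\langle z\cos(\theta+\theta^0)\sin(\theta-\theta^0)\rangle^2.$$

Now $\sin^2(\theta+\theta^0)\ge m^0(1-m^0)=\chi^2w/(4R^2)$. The Cauchy–Schwarz inequality and (5) therefore give

$$\mathcal E(\theta)-\mathcal E(\theta^0)\ge\Big(\eta+\frac{g\chi^2}4\langle w^2/R^3\rangle\Big)\langle R\sin^2(\theta-\theta^0)\rangle\ge c\langle(\theta-\theta^0)^2\rangle.\tag{A.1}$$

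**Upper bound.** We claim that

$$E\le L\mathcal E(\theta^0)+C.\tag{A.2}$$

In the open model this is the variational principle.

In the closed models, the vector $(m^0(\epsilon_j))_j$ lies in the relative interior of the convex hull of the indicator vectors of $M$-element sets. All these sets have $\psi(J)>0$. So the convex function $\log P-\sum_jm^0(\epsilon_j)s_j$ attains its minimum over real $s$, and at a minimiser $m_j=m^0(\epsilon_j)$.

Evaluate (18) at that point. By Lemma 2, dropping $\partial_jm_k$ for $j\ne k$ increases the right side. Applying the arithmetic-geometric mean inequality to the terms $(j,k)$ and $(k,j)$ then gives (A.2).

**Maximal overlap.** We follow the argument of [13]. Since $\psi\ge0$, the modulus of the overlap of $\Psi$ with normalised complex product states is maximised at some $\bar\Phi=\Phi(\bar\theta)$. Let $\bar\Phi_j$ and $\bar\Phi_{jk}$ be obtained by replacing one or two of its factors with $-\sin\bar\theta|0\rangle+\cos\bar\theta|1\rangle$.

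Stationarity gives $\langle\bar\Phi_j|\Psi\rangle=0$, and hence

$$\frac{\langle\bar\Phi|n_j|\Psi\rangle}{\langle\bar\Phi|\Psi\rangle}=\sin^2\bar\theta_j.\tag{A.3}$$

In particular $\langle\sin^2\bar\theta\rangle=x$ in the closed models.

Let $\mathsf C$ be the real symmetric matrix with zero diagonal and entries $\mathsf C_{jk}=\langle\bar\Phi_{jk}|\Psi\rangle/\langle\bar\Phi|\Psi\rangle$. The second-order conditions in real and imaginary directions give $-1\le\mathsf C\le1$. Expanding $H\bar\Phi$ and pairing with $\Psi$, we find

$$E-\langle\bar\Phi|H|\bar\Phi\rangle=\frac G4\sum_{j,k}z_jz_k(1-\cos2\bar\theta_j\cos2\bar\theta_k)\,\mathsf C_{jk}=O(1).$$

Together with (A.1) and (A.2), this yields

$$\sum_j(\bar\theta_j-\theta_j^0)^2\le C.\tag{A.4}$$

**Proof of Lemma 3.** Let $\mathsf S$ be the sum over $j$ of the relative entropies of the Bernoulli law with parameter $\sin^2\bar\theta_j$ with respect to that with parameter $m^0(\epsilon_j)$. For $y\ge0$ we have

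$$y\log y-y+1\le C(1+\log_+y)(\sqrt y-1)^2,$$

because the ratio of the left side to $(\sqrt y-1)^2$ is continuous and grows as $\log y$. By (16), $m^0(1-m^0)\ge cd$ at every level. Hence (A.4) gives $\mathsf S\le C\ell$.

Consider the probability measure on sets $J$ proportional to $\psi(J)\bar\Phi(J)$. Its marginals are given by (A.3), so Jensen's inequality yields

$$\log\langle\Phi(\theta^0)|\Psi\rangle\ge\log\langle\bar\Phi|\Psi\rangle-\tfrac12\mathsf S.$$

With $\tan\theta_j=e^{s_j}$, the logarithm of the overlap is

$$\log P-\tfrac12\sum_j\log(1+e^{2s_j}).$$

We have just shown that its value at $s^0$ is within $C\ell$ of its supremum. Its Hessian is at least $-\frac12$, because $\log P$ is convex in $s$. A step from $s^0$ equal to twice the gradient therefore increases it by at least the squared norm of the gradient. The gradient at $s^0$ has entries $m_j(s^0)-m^0(\epsilon_j)$, so

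$$\sum_j\big(m_j(s^0)-m^0(\epsilon_j)\big)^2\le C\ell=CL\kappa^2.\qquad∎$$
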